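\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{question}[thm]{Question}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The number and shape of matching permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $m_k(G)$ for the number of $k$-edge matchings in a graph $G$. A {\em matching permutation} of $\{1,\ldots,n\}$ is a permutation that sorts $m_1(G),\ldots,m_n(G)$ into non-decreasing order, for some $G$ with matching number $n$. In 1987 Alavi, Malde, Schwenk and Erd\H{o}s asked which permutations occur. Ball, Galvin, Hyry and Weingartner showed that their number $M_n$ lies between $2^{\lfloor (n-1)/2\rfloor}$ and $O(2^n/\sqrt n)$, and asked for its growth rate. We prove that
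$$
M_n=(1+o(1))\,2^{\lfloor (n-1)/2\rfloor}.
$$
In fact, all but $2^{n/3+o(n)}$ matching permutations come from a single graph, the one consisting of $n$ disjoint edges.

We also determine the possible large-scale shapes of matching permutations. Every permutation satisfying the necessary condition of Ball et al.\ is within distance $O(n/\log\log n)$ of a matching permutation, when both are drawn as lattice paths, and this order of magnitude is best possible.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with matching number $\nu(G)=n$, and let $m_k=m_k(G)$ count its matchings with $k$ edges. A permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ is a {\em matching permutation} of $G$ if
\begin{equation}\label{sort}
m_{\sigma(1)}\le m_{\sigma(2)}\le\cdots\le m_{\sigma(n)}.
\end{equation}
It is a {\em strict} matching permutation of $G$ if all these inequalities are strict. For example, the path on seven vertices has $(m_1,m_2,m_3)=(6,10,4)$, and so has the strict matching permutation $312$. Let $M_n$ be the number of permutations of $[n]$ that are matching permutations of some graph, and $S_n$ the number that are strict matching permutations of some graph.

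The idea of studying a graph sequence through the permutations that sort it is due to Alavi, Malde, Schwenk and Erd\H{o}s \cite{AMSE}. They proved that independent set sequences realize all permutations, and they posed three problems. The first, on the number of vertices needed to do so, was solved in the sense of (\ref{sort}) by Ball, Galvin, Hyry and Weingartner \cite{BGHW}. The third, on the unimodality of the independent set sequence of a tree, is settled in recent preprints \cite{FLNYZ,LVZ}. Our subject is the second, to which Ball et al.\ added a quantitative form.

\begin{prob}\label{prob-main}
(\cite[Problem 2]{AMSE}, \cite[Section 4]{BGHW}) Which permutations are matching permutations? How fast does $M_n$ grow?
\end{prob}

The matching sequence rises strictly and then falls strictly, apart from a possible tie at the top \cite{HL,Schwenk}. So a matching permutation $\sigma$ is {\em unimodal}: its entries smaller than $\sigma(n)$ occur in increasing order, and its entries larger than $\sigma(n)$ occur in decreasing order. Following \cite{BGHW}, we encode a unimodal permutation by the {\em word} of length $n-1$ whose $i$th letter is $U$ if $\sigma(i)<\sigma(n)$ and $D$ otherwise. This is a bijection onto $\{U,D\}^{n-1}$. Let $D_\sigma(t)$ be the number of $D$'s among the first $t$ letters, and call a unimodal $\sigma$ {\em admissible} if
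$$
D_\sigma(t)\le t/2+1\quad\mbox{for all $t$}.
$$
Ball et al.\ proved that every matching permutation is admissible. This gives $M_n=O(2^n/\sqrt n)$, and we know of no better earlier bound on either $M_n$ or $S_n$.

Call $G$ {\em palindromic} if $m_k=m_{n-k}$ for $0\le k\le n$. The simplest example is $nK_2$, the union of $n$ disjoint edges. All palindromic graphs with matching number $n$ have the same $2^{\lfloor (n-1)/2\rfloor}$ matching permutations, obtained by ordering each tied pair $\{k,n-k\}$ in either way. This lower bound on $M_n$ is noted in \cite{BGHW}, where an improvement by an additive $\Omega(n)$ is also stated. Our main result is that it is asymptotically exact.

\begin{thm}\label{thm-count}
At most $2^{n/3+o(n)}$ permutations of $[n]$ are matching permutations of non-palindromic graphs. Consequently
$$
2^{\lfloor (n-1)/2\rfloor}\le M_n\le 2^{\lfloor (n-1)/2\rfloor}+2^{n/3+o(n)}
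\qquad\mbox{and}\qquad S_n\le 2^{n/3+o(n)}.
$$
\end{thm}

This answers the second question in Problem \ref{prob-main}, and it identifies all but an exponentially small fraction of the matching permutations. We do not have an exact description of the remaining ones, but we can describe them on a large scale. Define the {\em distance} between unimodal permutations $\sigma$ and $\tau$ to be $\max_t|D_\sigma(t)-D_\tau(t)|$.

\begin{thm}\label{thm-shape}
Let $n$ be sufficiently large.

\noindent (Part 1) Every admissible permutation of $[n]$ is within distance $O(n/\log\log n)$ of a strict matching permutation of a bipartite graph.

\noindent (Part 2) Some admissible permutation of $[n]$ has distance at least $n/(100\log\log n)$ from every matching permutation.
\end{thm}

So although almost no admissible permutations are matching permutations, admissibility is the only restriction that survives rescaling by $n$.

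Ball et al.\ also asked which permutations arise from arbitrary polynomials with real negative zeros \cite[Section 4]{BGHW}. The construction behind Theorem \ref{thm-shape} answers this too, and shows that real-rootedness alone cannot account for Theorem \ref{thm-count}.

\begin{prop}\label{prop-real}
For every unimodal permutation $\sigma$ of $[n]$ there are $r_1,\ldots,r_n>0$ such that $\prod_i(1+r_ix)=\sum_ka_kx^k$ satisfies $a_{\sigma(1)}<\cdots<a_{\sigma(n)}$.
\end{prop}

Here is the idea of the proof of Theorem \ref{thm-count}. On most short intervals $\log m_k$ is nearly linear in $k$. Locally, then, a matching permutation merges two arithmetic progressions, and it has real freedom only where their terms nearly coincide. To get more than $1/3$ of a bit of freedom per letter, the sequence $m_k-m_{q-k}$ must change sign frequently for some $q$. We show by analytic continuation that frequent sign changes force an approximate symmetry of the whole matching polynomial. We then show that this symmetry forces $G$ to become exactly palindromic once its vertices of large degree are deleted. Finally, if there are any such vertices, they break all the ties in the same direction, so there were no sign changes after all.

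Section \ref{sec-prelim} collects facts about matching sequences, and Section \ref{sec-rigid} contains the two symmetry statements. Theorem \ref{thm-count} is proved in Section \ref{sec-count}, and Theorem \ref{thm-shape} and Proposition \ref{prop-real} in Section \ref{sec-shape}. Section \ref{sec-questions} lists some open questions.

\section{Matching sequences}\label{sec-prelim}

Throughout, logarithms are natural, $n$ is large, $L=\log n$, and asymptotic notation is uniform over all graphs with matching number $n$. Let $P_G(x)=\sum_km_k(G)x^k$. We use the theorem of Heilmann and Lieb \cite{HL} (see also \cite[Chapter 6]{Godsil}) in the following form. Its last two assertions express the interlacing of the matching polynomials of $G$ and $G-v$.

\begin{thm}\label{thm-HL}
We have $P_G(x)=\prod_{i=1}^{\nu(G)}(1+r_ix)$ for reals $r_1\ge r_2\ge\cdots>0$, and $r_1$ is at most four times the maximum degree. Set $r_i=0$ for $i>\nu(G)$. Then for each vertex $v$ we have $r_{i+1}(G)\le r_i(G-v)$, and
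$$
\frac{P_{G-v}(x)}{P_G(x)}=c_0+\sum_{i=1}^{\nu(G)}\frac{c_i}{1+r_ix}
$$
for some $c_i\ge0$.
\end{thm}

Let $\nu(G)=n$, and let $d_1\ge d_2\ge\cdots$ be the degrees of $G$. Deleting the $i-1$ vertices of largest degree shows that
\begin{equation}\label{roots}
r_i\le 4d_i.
\end{equation}
Put $f_k=\log m_k$, and call $s_k=f_k-f_{k-1}$ the {\em slope} at $k$. Newton's inequality $m_k^2\ge(1+\frac1k)(1+\frac1{n-k})m_{k-1}m_{k+1}$ gives
\begin{equation}\label{newton}
s_k-s_{k+1}\ge 1/n.
\end{equation}

We use the standard probabilistic reading of real-rootedness (see \cite{Pitman}). For real $t$, define a random variable $X_t$ by $\Pr(X_t=k)=m_ke^{tk}/P_G(e^t)$. It is a sum of $n$ independent Bernoulli variables, with mean
$$
\mu(t)=\sum_{i=1}^n\frac{r_ie^t}{1+r_ie^t}
$$
and variance $\mu'(t)$. Termwise differentiation gives $|\mu''|\le\mu'$. Darroch \cite{Darroch} proved that every mode of such a sum is within $1$ of its mean. Since $k$ is a mode of $X_{-s_k}$,
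\begin{equation}\label{darroch}
|\mu(-s_k)-k|\le1.
\end{equation}

Call a vertex $u$ {\em heavy} if its degree $d(u)$ exceeds $10n$. Let $T$ be the set of heavy vertices, $h=|T|$, and $H=G-T$. A maximum matching covers every heavy vertex, so $h\le2n$. Any matching of $H$ can be extended greedily, by pairing the heavy vertices one at a time with uncovered vertices of $H$. When we come to $u$ there are at least $d(u)-4n\ge d(u)/2$ choices. It follows that
\begin{equation}\label{greedy}
\nu(H)=n-h\qquad\mbox{and}\qquad m_n\ge\prod_{u\in T}\frac{d(u)}2.
\end{equation}

\begin{lemma}\label{lem-height}
We have $\max_kf_k-f_n=O(nL)$. Moreover, only $O(n/L)$ indices $k$ satisfy both $m_k\ge m_n$ and $s_k>1.1L$.
\end{lemma}

\begin{proof}
The $2n$ vertices of a maximum matching meet every edge. So a $k$-edge matching can be specified by choosing $k$ of these vertices and an edge at each. Hence $m_k\le4^n(10n)^k\prod_{u\in T}(d(u)/10n)$, and (\ref{greedy}) gives
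$$
f_k-f_n\le 3n+(k-h)\log(10n).
$$
This proves the first statement, and it shows that $k\ge h-3n/L$ whenever $m_k\ge m_n$. By (\ref{roots}), $r_i\le40n$ for $i>h$. So if $s_k>1.1L$, then (\ref{darroch}) gives $k\le\mu(-1.1L)+1\le h+40n^{0.9}+1$.
\end{proof}

The next lemma explains why heavy vertices break ties in a fixed direction.

\begin{lemma}\label{lem-mono}
If $h\ge1$, then $m_k(G)/m_{k-h}(H)$ is strictly decreasing for $h\le k\le n$.
\end{lemma}

\begin{proof}
Restore the heavy vertices to $H$ one at a time. By (\ref{greedy}), each raises the matching number by one. If a step adds $u$ to $G'$ to produce $G''$, then for $0\le j\le\nu(G')$,
$$
\frac{m_{j+1}(G'')}{m_j(G')}=\frac{m_{j+1}(G')}{m_j(G')}+\sum_{v\in V(G'),\ v\sim u}\frac{m_j(G'-v)}{m_j(G')}.
$$
It suffices to show that this is strictly decreasing in $j$. The first term is, by Newton's inequality. By Theorem \ref{thm-HL}, $P_{G'-v}$ is a non-negative combination of $P_{G'}$ and polynomials $\sum_jb_jx^j=P_{G'}(x)/(1+rx)$, where $1+rx$ is a factor of $P_{G'}$. Such a sequence $(b_j)$ is log-concave, so $b_j/m_j(G')=b_j/(b_j+rb_{j-1})$ is non-increasing. Hence each term of the sum is non-increasing.
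\end{proof}

\section{Nearly palindromic matching sequences}\label{sec-rigid}

For an integer $q\in[0,2n]$, let
$$
\psi_q(t)=\mu(t)+\mu(-t)-q.
$$
This would vanish identically if we had $m_k=m_{q-k}$ for all $k$. Call an integer $k$ a {\em $q$-crossing} if
$$
(m_k-m_{q-k})(m_{k+1}-m_{q-k-1})\le0.
$$
We prove that many $q$-crossings make $\psi_q$ small on a long interval, and then that smallness of $\psi_q$ rules out $q$-crossings away from $q/2$ unless $G$ is palindromic.

The first step uses only real-rootedness. Propagating estimates through the zero-free region of a probability generating function is in the spirit of Michelen and Sahasrabudhe \cite{MS}.

\begin{lemma}\label{lem-cross}
Fix $a\in(0,1)$, and let $n$ be large. Suppose that $q$ and a real number $t_0$ satisfy the following:
\begin{itemize}
\item $\mu'(t_0)\ge n/L^5$ and $\mu'(-t_0)\ge n/L^5$;
\item $|\psi_q(t_0)|\le3n^a$;
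\item there are at least $n^a/L^4$ $q$-crossings within distance $3n^a$ of $\mu(t_0)$.
\end{itemize}
Then for all real $t$,
$$
|\psi_q(t)|\le n^2\exp\left(-n^aL^{-11}e^{-\pi|t-t_0|/6}\right).
$$
\end{lemma}

\begin{proof}
Put $X=X_{t_0}$, $Y=q-X_{-t_0}$, $k_0=\mu(t_0)$ and $v=n/L^5$. We first show that $X$ and $Y$ have almost the same distribution. For every integer $k$,
$$
(m_k-m_{q-k})e^{t_0k}=P_G(e^{t_0})\Pr(X=k)-e^{t_0q}P_G(e^{-t_0})\Pr(Y=k).
$$
Divide the two coefficients on the right by the larger of them, obtaining $A,B>0$ with $\max(A,B)=1$. The entire function
$$
g(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\left(A\,\E e^{i\theta X}-B\,\E e^{i\theta Y}\right)e^{-i\theta z}\,d\theta
$$
is real on the real line, and $g(k)=A\Pr(X=k)-B\Pr(Y=k)$ at integers $k$. Each $q$-crossing $k$ gives a zero of $g$ in $[k,k+1]$. So $g$ has $Z=\lceil n^a/(2L^4)\rceil$ distinct zeros $z_1,\ldots,z_Z$ within $3n^a+1$ of $k_0$.

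Since $|1-p+pe^{i\theta}|^2=1-2p(1-p)(1-\cos\theta)$, both characteristic functions have modulus at most $\exp(-2v\theta^2/\pi^2)$ on $[-\pi,\pi]$. Therefore
$$
|g(z)|\le2\exp\left(2({\rm Im}\,z)^2/v\right).
$$
Let $R=\sqrt{vZ}/10$, and note that $n^a=o(R)$. Applying the maximum principle to $g(z)/\prod_j(z-z_j)$ on the disc $|z-k_0|\le5R$, we find that for $|z-k_0|\le R$,
$$
|g(z)|\le\left(\frac{2R}{4R}\right)^Z\cdot2e^{50R^2/v}\le2e^{-Z/6}.
$$
The means of $X$ and $Y$ are within $R/2$ of $k_0$. By Hoeffding's inequality, each variable falls outside $[k_0-R,k_0+R]$ with probability at most $2\exp(-R^2/2n)$. Thus
$$
\sum_k|g(k)|\le\varepsilon,\qquad\mbox{where }\varepsilon=\exp\left(-\Omega(n^a/L^9)\right).
$$
In particular $|A-B|=|\sum_kg(k)|\le\varepsilon$, and so
\begin{equation}\label{tv}
\sum_k|\Pr(X=k)-\Pr(Y=k)|\le2\varepsilon.
\end{equation}

The formula for $\mu$ shows that $\psi_q$ extends analytically to the strip $|{\rm Im}\,t|\le3$, and is $O(n)$ there. Let $u$ be complex with $|u|\le1/(10n)$. Since $|X|,|Y|\le2n$, both $\E e^{uX}$ and $\E e^{uY}$ are within $1/4$ of $1$, and (\ref{tv}) gives
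$$
\psi_q(t_0+u)=\frac{\E Xe^{uX}}{\E e^{uX}}-\frac{\E Ye^{uY}}{\E e^{uY}}=O(n\varepsilon).
$$
The substitution $\zeta=\tanh(\pi u/12)$ maps the strip $|{\rm Im}\,u|<3$ conformally onto the unit disc. As a function of $\zeta$, $\psi_q(t_0+u)$ is $O(n)$ on this disc and $O(n\varepsilon)$ for $|\zeta|\le1/(100n)$. For real $u$ we have $\log(1/|\zeta|)\ge e^{-\pi|u|/6}$. Hadamard's three circles theorem now gives
$$
|\psi_q(t_0+u)|\le O(n)\,\varepsilon^{\,e^{-\pi|u|/6}/\log(100n)},
$$
which implies the lemma.
\end{proof}

The second step is where the structure of graphs enters. Its exact prototype is the fact that a palindromic tree is obtained by attaching a pendant edge to every vertex of a smaller tree; see \cite{AC}.

\begin{thm}\label{thm-rigid}
Let $n$ be large, and let $G$ be a non-palindromic graph with $\nu(G)=n$. If $|\psi_q(t)|\le n^{-6}$ for all $t\in[-1.1L,0]$, then
$$
m_k>m_{q-k}\quad\mbox{whenever }k<q-k\le n.
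$$
\end{thm}

\begin{proof}
Let $\xi=\sum_{u\in T}3n/d(u)$. We estimate $q-n$ from above using the $r_i$, and from below using a random matching.

For the upper bound, let $y=n^{-1.1}$ and consider the partial fraction expansion
$$
F(w):=\prod_{j=1}^{70}\frac{jw}{1+jw}=\sum_{j=1}^{70}c_j\,\frac{jw}{1+jw}.
$$
The $c_j$ are absolute constants, and letting $w\to\infty$ shows that they sum to $1$. Since $n-\mu(-t)=\sum_i(e^t/r_i)/(1+e^t/r_i)$, we have
\begin{equation}\label{filter}
\sum_{i=1}^nF(r_iy)-\sum_{i=1}^nF(y/r_i)=\sum_{j=1}^{70}c_j\big(\psi_q(\log(jy))+q-n\big)=q-n+O(n^{-6}).
\end{equation}
For $i>h$, (\ref{roots}) gives $F(r_iy)\le70!\,(40ny)^{70}=O(n^{-7})$. For $i\le h$ it gives
$$
F(r_iy)\le1-\frac1{1+4d_iy}\le1-\frac{6n}{d_i},
$$
where the last step holds because $6n/d_i+24ny\le1$. Discarding the second sum on the left of (\ref{filter}), which is non-negative, we obtain
\begin{equation}\label{upper}
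q-n\le h-2\xi+O(n^{-6}).
\end{equation}

For the lower bound, fix a maximum matching $M_H$ of $H$. A {\em flaw} is a matching $B$ of $H$, disjoint from $M_H$, of one of two kinds:
\begin{itemize}
\item a single edge with an end not covered by $M_H$; or
\item two edges that together cover both ends of some edge of $M_H$.
\end{itemize}
If there is a flaw, fix one and call it $B$. Extend $M_H$ greedily to a maximum matching $M^*$ of $G$, as in Section \ref{sec-prelim}, choosing the partners of the heavy vertices outside $V(B)$ if $B$ exists. Let $W$ be the set of vertices not covered by $M^*$. It is an independent set.

Let $M$ be chosen uniformly from all matchings of $G$, so that $\E|M|=\mu(0)$. Let $Z_1$ count the vertices of $W$ covered by $M$, and let $Z_2$ count the edges of $M^*\setminus M$ with both ends covered by $M$. For an edge $e$, the events ``$e\in M$'' and ``neither end of $e$ is covered'' are equally likely. So the expected number of covered ends of $e$ is $1+\Pr(e\notin M\mbox{ and both its ends are covered})$. Summing over $e\in M^*$ gives
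\begin{equation}\label{defect}
2\mu(0)-n=\E(Z_1+Z_2).
\end{equation}

Let $u$ be heavy, and condition on the edges of $M$ that avoid $u$. Then $u$ is either uncovered or matched to an available neighbor, and all these options are equally likely. Since $M$ covers at most $n$ vertices of $W$, at least $d(u)-3n$ options match $u$ into $W$, while at most $2n$ do not. So $u$ is matched into $W$ with probability at least $1-3n/d(u)$, and the partners of heavy vertices contribute at least $h-\xi$ to $\E Z_1$.

If $B$ exists and $B\subseteq M$, then $B$ contributes at least one more to $Z_1+Z_2$. Put $\eta=\Pr(B\subseteq M)$, with $\eta=0$ if there is no flaw. Since $|\psi_q(0)|\le n^{-6}$, (\ref{defect}) yields
\begin{equation}\label{lower}
q-n\ge h-\xi+\eta-n^{-6}.
\end{equation}

Comparing (\ref{upper}) with (\ref{lower}) gives $\xi+\eta=O(n^{-6})$. As $q$ is an integer, it follows that $q=n+h$. Deleting a vertex of degree $d$ from a graph divides its total number of matchings by at most $1+d$. So if $B$ existed we would have
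$$
\eta=P_{G-V(B)}(1)/P_G(1)\ge(1+10n)^{-4},
$$
which is too large. Hence there is no flaw.

This means that every matching $M'$ of $H$ disjoint from $M_H$ meets exactly $2|M'|$ edges of $M_H$. Summing over these $M'$,
$$
P_H(x)=\sum_{M'}x^{|M'|}(1+x)^{n-h-2|M'|},
$$
so $H$ is palindromic. Since $G$ is not, $h\ge1$. Now if $k<q-k\le n$, then $k\ge h$ and $m_{k-h}(H)=m_{q-k-h}(H)$. Lemma \ref{lem-mono} gives $m_k(G)>m_{q-k}(G)$.
\end{proof}

\section{The number of matching permutations}\label{sec-count}

In this section $G$ is non-palindromic, $\nu(G)=n$, and $\sigma$ is a matching permutation of $G$. Cut the list $\sigma(1),\ldots,\sigma(n-1)$ into consecutive {\em blocks} of length $\ell=\lfloor n^{1/5}\rfloor$, leaving fewer than $\ell$ entries over. The entries of a block form an interval $I$ of integers below $\sigma(n)$, together with an interval $J$ of integers above $\sigma(n)$. These correspond to the $U$'s and the $D$'s in the word of the block.

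Call a block {\em lopsided} if $\min(|I|,|J|)<\ell/\sqrt L$. Call it {\em regular} if it is not lopsided and
\begin{itemize}
\item[(i)] $m_k\ge m_n$ for all $k\in I\cup J$;
\item[(ii)] $1/L\le s_k\le1.1L$ for $k\in I$, and $1/L\le-s_k\le L^3$ for $k\in J$;
\item[(iii)] $s_k$ varies by at most $\ell L^4/n$ on each of $I$ and $J$.
\end{itemize}

\begin{lemma}\label{lem-regular}
All but $o(n/\ell)$ blocks are lopsided or regular.
\end{lemma}

\begin{proof}
Consider only blocks that are not lopsided. Each contains a $D$, and the first $D$ of $\sigma$ is the entry $n$. So only the block containing $n$ can fail (i).

Among the indices with $m_k\ge m_n$, there are $O(n/L)$ with $|s_k|<1/L$, by (\ref{newton}). By Lemma \ref{lem-height} there are $O(n/L)$ with $s_k>1.1L$ and $O(n/L^2)$ with $-s_k>L^3$. These indices form at most three intervals. The sets $I$ and $J$ of the blocks are pairwise disjoint intervals of size at least $\ell/\sqrt L$, so $O(n/(\ell\sqrt L))$ blocks fail (ii).

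Finally, the slopes are monotone, so their variations over the blocks satisfying (ii) sum to $O(L^3)$. Hence $O(n/(\ell L))$ of these blocks fail (iii).
\end{proof}

Call a regular block {\em oscillating} if, for some $q$, there are at least $\ell/L$ $q$-crossings $k$ with $k,k+1\in I$ and $q-k,q-k-1\in J$.

\begin{lemma}\label{lem-osc}
At most $n/(\ell L)$ blocks are oscillating.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-cross} twice. The first application shows that nearby oscillating blocks have the same $q$, and the second uses their crossings together.

Take an oscillating block and a corresponding $q$. On the interval of those $k\in I$ with $q-k\in J$, the sequence $f_k-f_{q-k}$ is not strictly monotone, since there are more than two crossings. Its increments are $s_{k+1}+s_{q-k}$. So the convex hulls of $\{-s_k:k\in I\}$ and $\{s_k:k\in J\}$ have a common point. Choose one and call it $t_0$. By (ii), $t_0\in[-1.1L,0]$.

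By (\ref{darroch}) and the monotonicity of $\mu$, the number $\mu(t_0)$ is within $\ell$ of every element of $I$, and $\mu(-t_0)$ is within $\ell$ of every element of $J$. In particular $|\psi_q(t_0)|\le2\ell$. Also by (\ref{darroch}), $\mu$ increases by at least $\ell/\sqrt L-3$ across the convex hull of $\{-s_k:k\in I\}$, which has length at most $\ell L^4/n=o(1)$. As $|\mu''|\le\mu'$, this gives $\mu'(t_0)\ge n/L^5$. In the same way $\mu'(-t_0)\ge n/L^5$.

Lemma \ref{lem-cross} with $a=1/5$ now shows that $q$ is the integer nearest to $\mu(t)+\mu(-t)$ whenever $|t-t_0|\le1$. Therefore oscillating blocks with the same value of $\lfloor t_0\rfloor$ have the same $q$.

Suppose that more than $n/(\ell L)$ blocks are oscillating. Divide the blocks into $O(n^{1/5})$ groups, each of at most $n^{3/5}$ consecutive blocks. There are $O(L)$ possible values of $\lfloor t_0\rfloor$, so some group contains $\Omega(n^{4/5}/(\ell L^2))$ oscillating blocks with a common $q$. Together they supply $\Omega(n^{4/5}/L^3)$ $q$-crossings, all in an interval of length at most $n^{4/5}$. So Lemma \ref{lem-cross} applies with $a=4/5$ and with the $t_0$ of any one of these blocks. Since $1.1\pi/6<3/5$, we get
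$$
|\psi_q(t)|\le n^2\exp\left(-n^{1/5}L^{-11}\right)\le n^{-6}\qquad\mbox{for all }t\in[-1.1L,0].
$$
By Theorem \ref{thm-rigid}, in any of these blocks we have $m_k>m_{q-k}$ whenever $k\in I$ and $q-k\in J$. This contradicts the presence of crossings in the block.
\end{proof}

It remains to count the words of the other regular blocks. We use the classical observation that the lattice points close to a short smooth arc are collinear (compare \cite{BP}).

\begin{lemma}\label{lem-words}
As $G$ and $\sigma$ vary, at most $2^{\ell/3+o(\ell)}$ words occur as the word of a regular block that is not oscillating.
\end{lemma}

\begin{proof}
Let $i_0=\min I$ and $j_0=\max J$. The word is determined by $|I|$ and by the relative order in $\sigma$ of the entries $i_0+i$ and $j_0-j$, for all $0\le i<|I|$ and $0\le j<|J|$.

Round $s_{i_0}$, $-s_{j_0}$ and $f_{i_0}-f_{j_0}$ to the nearest multiples of $1/n$, and call the results $\alpha$, $\beta$ and $\gamma$. By (i), (ii) and Lemma \ref{lem-height}, there are $n^{O(1)}$ possibilities for $(|I|,\alpha,\beta,\gamma)$, and $\alpha,\beta\ge1/(2L)$. Fix one possibility. By (iii),
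$$
\left|f_{i_0+i}-f_{j_0-j}-(\gamma+\alpha i-\beta j)\right|=O(\ell^2L^4/n)<n^{-1/2}.
$$
Call the pair $(i,j)$ {\em close} if $|\gamma+\alpha i-\beta j|\le n^{-1/2}$. The data we have fixed determine which pairs are close, and they determine the relative order for every other pair.

The close pairs are the lattice points of a convex region of area at most $2\ell n^{-1/2}/\beta=o(1)$. A non-degenerate lattice triangle has area at least $1/2$, so the close pairs are consecutive lattice points on a line. We may assume that there are at least two of them. Their common difference $(p,p')$ satisfies $|\alpha p-\beta p'|\le2n^{-1/2}$, so we can take $p,p'\ge1$.

If $p+p'\ge3$, then there are at most $\ell/3+1$ close pairs, because $0\le i+j<\ell$. This leaves at most $2^{\ell/3+1}$ words.

If $p=p'=1$, then the close pairs correspond to the pairs of entries $(k,q-k)$, for a fixed $q$ and for $k$ in an interval. For each such $k$, record which of the two entries comes first in $\sigma$. If the records for $k$ and $k+1$ differ, then $k$ is a $q$-crossing. As the block is not oscillating, this happens fewer than $\ell/L$ times, which leaves $2^{o(\ell)}$ words.
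\end{proof}

\begin{proof} (Theorem \ref{thm-count})
To specify the word of $\sigma$, first declare each block to be lopsided, or regular and not oscillating, or neither. This can be done in at most $3^{n/\ell}=2^{o(n)}$ ways. A lopsided block has $2^{o(\ell)}$ possible words, and a block of the second kind has at most $2^{\ell/3+o(\ell)}$, by Lemma \ref{lem-words}. By Lemmas \ref{lem-regular} and \ref{lem-osc}, only $o(n)$ letters remain. So non-palindromic graphs have at most $2^{n/3+o(n)}$ matching permutations in total.

Palindromic graphs have exactly $2^{\lfloor(n-1)/2\rfloor}$ matching permutations in total, and for $n\ge3$ they have no strict ones. The bounds on $M_n$ and $S_n$ follow.
\end{proof}

\section{The shape of matching permutations}\label{sec-shape}

We start by realizing an arbitrary word with a concave sequence. Given $w\in\{U,D\}^p$, list the elements of $\{0,\ldots,p\}$ as $\kappa_1,\ldots,\kappa_{p+1}$ as follows. For $i\le p$, let $\kappa_i$ be the smallest unused element if $w_i=U$, and the largest if $w_i=D$. The last element, $c=\kappa_{p+1}$, is the number of $U$'s in $w$. Define
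$$
\phi(\kappa_i)=-3^{p+1-i}\qquad\mbox{and}\qquad\delta_k=\phi(k)-\phi(k-1)\quad(1\le k\le p).
$$
Then
\begin{equation}\label{delta}
\tfrac23|\phi(k-1)|\le\delta_k<|\phi(k-1)|\quad(k\le c),\qquad
\tfrac23|\phi(k)|\le-\delta_k<|\phi(k)|\quad(k>c).
\end{equation}
Hence $\delta_1>\cdots>\delta_c>0>\delta_{c+1}>\cdots>\delta_p$.

\begin{proof} (Proposition \ref{prop-real})
Let $w$ be the word of $\sigma$ preceded by a $U$, so that $p=n$ and $\kappa=(0,\sigma(1),\ldots,\sigma(n))$. As $z\to\infty$, the coefficient of $x^k$ in $\prod_j(1+z^{\delta_j}x)$ is $(1+o(1))z^{\phi(k)-\phi(0)}$. So $r_j=z^{\delta_j}$ works for large $z$.
\end{proof}

To imitate this with a graph we need factors $1+rx$ with $r$ small. The following graphs supply them approximately, each paired with a factor in which $r$ is large. Let $b$ divide $a$. Form a bipartite graph $\Gamma(a,b)$ on four sets $A_1,\ldots,A_4$ of size $a$, by placing a perfect matching between $A_1$ and $A_2$, all edges between $A_2$ and $A_3$, and $a/b$ disjoint copies of $K_{b,b}$ between $A_3$ and $A_4$. Its matching number is $2a$.

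\begin{lemma}\label{lem-gadget}
Uniformly in $a$, $b$ and $x>0$,
$$
\log P_{\Gamma(a,b)}(x)=a\log\max(1,ax)+a\log\max(1,bx/a)+O(a).
$$
\end{lemma}

\begin{proof}
The product of the two maxima is $Q=\max(1,ax,bx^2)$. The polynomial is at least each of $1$, $a!\,x^a$ and $(b!)^{a/b}x^{2a}$, so it is at least $(Q/e)^a$.

For the upper bound, decide which vertices of $A_2$ are matched into $A_1$, which are matched into $A_3$, and which vertices of $A_3$ are matched into $A_4$. There are at most $6^a$ ways to do so. If the three sets have sizes $i$, $j$ and $k$, then $i,k\le a-j$, and the corresponding matchings contribute at most
$$
x^i(ax)^j(bx)^k\le(ax)^j\big(\max(1,x)\max(1,bx)\big)^{a-j}\le Q^a.
$$
\end{proof}

\begin{proof} (Theorem \ref{thm-shape}, Part 1)
Let $p=\lfloor\frac12\log\log n\rfloor$ and $\lambda=Cp$, where $C$ is a large integer constant. Then $S=2^{\lambda3^p}$ is $n^{o(1)}$. Let $N$ be the largest multiple of $S$ with $pN\le n-1$, and put $n_0=n-pN$. So $N\sim n/p$ and $1\le n_0\le pS\le N$.

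Given an admissible $\sigma$, let $w$ be the word of length $p$ whose first $i$ letters include exactly
$$
D_w(i)=\left\lfloor\max(D_\sigma(iN)-1,0)/N\right\rfloor
$$
$D$'s. Then $|ND_w(i)-D_\sigma(iN)|\le N$ and $D_w(i)\le i/2$. Define $\kappa$, $c$, $\phi$ and $\delta$ from $w$ as above. The $j$th $U$ of $w$ precedes its $j$th $D$. So $p-c\le c$, and (\ref{delta}) gives $\delta_j+\delta_{p+1-j}>0$ for $j\le p-c$.

Put $a_j=2^{\lambda\delta_j}$ for $j\le c$, and $b_j=2^{\lambda(\delta_j+\delta_{p+1-j})}$ for $j\le p-c$. Then $b_j$ divides $a_j$, which divides $N$. Let $G_0$ be the disjoint union of
\begin{itemize}
\item $N/a_j$ copies of $\Gamma(a_j,b_j)$, for each $j\le p-c$; and
\item $N$ copies of the star $K_{1,a_j}$, for each $j$ with $p-c<j\le c$.
\end{itemize}
Then $\nu(G_0)=pN$. By Lemma \ref{lem-gadget} and the concavity of $\phi$,
\begin{align*}
\log P_{G_0}(x)&=N\sum_{j=1}^p\log\max(1,2^{\lambda\delta_j}x)+O(n)\\
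&=N\max_{0\le k\le p}\big(\lambda(\phi(k)-\phi(0))\log2+k\log x\big)+O(n),
\end{align*}
with implied constants that do not depend on $C$. By log-concavity, $\inf_{x>0}x^{-j}P_{G_0}(x)$ lies between $m_j(G_0)$ and $(n+1)m_j(G_0)$. Taking $j=kN$ gives
$$
\log m_{kN}(G_0)=N\lambda(\phi(k)-\phi(0))\log2+O(n).
$$
Since $N\lambda\ge Cn/2$, for large $C$ the numbers $m_{\kappa_iN}(G_0)$ strictly increase with $i$.

Adding a disjoint star $K_{1,z}$ to a graph replaces $m_k$ by $zm_{k-1}+m_k$. For large $z$ this shifts all strict inequalities by one index. It also leaves no ties, because $m_{k-1}=m_{k'-1}$ with $k<k'$ implies $m_k>m_{k'}$. Add $n_0$ sufficiently large stars to $G_0$, one at a time. We obtain a bipartite graph with matching number $n$ and a strict matching permutation $\tau$, in which the entries $n_0+\kappa_1N,\ldots,n_0+\kappa_{p+1}N$ occur in this order.

Let $1\le i\le p$, and let $t$ be the position of $n_0+\kappa_iN$ in $\tau$. The entries after position $t$ form the interval $[t-D_\tau(t)+1,\,n-D_\tau(t)]$. For $0\le k\le p$, this interval contains $n_0+kN$ exactly when $i-D_w(i)\le k\le p-D_w(i)$. Comparing endpoints,
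$$
t=iN+O(N)\qquad\mbox{and}\qquad D_\tau(t)=ND_w(i)+O(N)=D_\sigma(iN)+O(N).
$$
Both $D_\sigma$ and $D_\tau$ change by at most one at each step. So the distance between $\sigma$ and $\tau$ is $O(N)=O(n/\log\log n)$.
\end{proof}

The slopes in this construction decay geometrically from one letter of $w$ to the next. For a word that keeps changing direction, such decay cannot be avoided.

\begin{proof} (Theorem \ref{thm-shape}, Part 2)
Let $N=\lfloor n/(4\log\log n)\rfloor$, and let $\sigma$ be the admissible permutation whose word consists of the first $n-1$ letters of $U^ND^NU^ND^N\cdots$. Suppose that a matching permutation $\tau$ of a graph $G$ is within distance $N/20$ of $\sigma$. Then the two words agree in at least $0.9N$ places of each run of $N$ equal letters of $\sigma$.

For $n/4\le t\le3n/4$, let $[a(t),b(t)]$ be the interval formed by the entries of $\tau$ after position $t$. Put $\alpha(t)=s_{a(t)}$ and $\beta(t)=-s_{b(t)+1}$. We have $b(t)=n-t/2+o(n)$ and $\tau(n)=n/2+o(n)$. So $\beta(t)\ge1/10$ by (\ref{newton}). Also $(n-b(t))\beta(t)\le f_{b(t)}-f_n$, so $\beta(t)=O(L)$ by Lemma \ref{lem-height}.

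The number $f_{\tau(t)}$ lies in both $[f_{a(t)-1},f_{a(t)}]$ and $[f_{b(t)+1},f_{b(t)}]$. If positions $t+1,\ldots,t+N$ form a run of $U$'s of $\sigma$ in our range, concavity of $(f_k)$ therefore gives
$$
(0.9N-1)\,\alpha(t+N)\le f_{\tau(t+N)}-f_{\tau(t)}\le(0.1N+1)\,\beta(t).
$$
Hence $\alpha(t+N)\le\beta(t)/2$. Symmetrically, $\beta(t+N)\le\alpha(t)/2$ across a run of $D$'s. So $\beta$ drops by a factor of at least $4$ across each copy of $U^ND^N$. There are at least $\log\log n-2$ such copies between positions $n/4$ and $3n/4$. This gives $4^{\log\log n}=O(\log n)$, which is false.
\end{proof}

\section{Questions and problems}\label{sec-questions}

Theorem \ref{thm-count} gives the asymptotics of $M_n$, but only an upper bound on $S_n$ and on the second-order term in $M_n$. The exponent $1/3$ comes from the case $p+p'=3$ of Lemma \ref{lem-words}, where one side of the matching sequence is twice as steep as the other. We do not know whether graphs can make use of the freedom that this case allows.

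\begin{question}
Do $S_n$ and $M_n-2^{\lfloor(n-1)/2\rfloor}$ grow exponentially?
\end{question}

Our answers to the first question in Problem \ref{prob-main} are asymptotic, and they do not decide the status of every individual permutation.

\begin{prob}
Determine the complexity of deciding whether a given permutation is a matching permutation.
\end{prob}

Finally, the graphs $\Gamma(a,b)$ contain large complete bipartite subgraphs, so Theorem \ref{thm-shape} leaves open what happens in sparse classes.

\begin{prob}
Describe the large-scale shapes of the matching permutations of forests.
\end{prob}

\end{document}
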